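\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\PP}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\SC}{\mathcal S}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\dX}{d_{\X}}
\newcommand{\dY}{d_{\Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Err}{Err}

\title{A Short Proof of the Convergence Rate of Empirical\\ $(p,q)$-Gromov--Wasserstein Distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
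\maketitle

\begin{abstract}
Leung, Okada and Wong recently found the rate of convergence of the empirical $(p,q)$-Gromov--Wasserstein distance for $p>0$ and $q\ge1$. Suppose that one space is a compact subset of a $d$-dimensional Riemannian manifold and that the other has polynomial covering numbers, and put $s=p\wedge2$. For sample sizes $n$ and $m$, the expected plug-in error of $D_{p,q}^p$ is then $O((n\wedge m)^{-s/(d\vee2s)})$, with an extra logarithm if $d=2s$, and on Euclidean balls the exponent is optimal. We give a short proof of both statements in their full generality. For the upper bound, we add one explicit term to the kernel, treat all $p$ with a single entropy estimate, and cover the linearized costs in the sup norm by stratified sampling. For the lower bound, a union bound replaces the comparison with Wasserstein distances.
\end{abstract}

\section{Introduction}\label{sec:intro}

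The Gromov--Wasserstein (GW) distances of M\'emoli~\cite{Mem} and Sturm~\cite{Stu} compare two compact metric measure spaces $(\X,\dX,\mu)$ and $(\Y,\dY,\nu)$ by asking how much a coupling must distort pairwise distances. For exponents $p,q>0$, they are given by
\begin{equation}\label{eq:GW}
D_{p,q}^p(\mu,\nu)=\inf_{\gamma\in\Pi(\mu,\nu)}\iint\bigl|\dX(x,x')^q-\dY(y,y')^q\bigr|^p\,d\gamma(x,y)\,d\gamma(x',y'),
\end{equation}
with $\Pi(\mu,\nu)$ denoting the couplings of $\mu$ and $\nu$. Draw $X_1,\dots,X_n$ from $\mu$ and $Y_1,\dots,Y_m$ from $\nu$, all independently, and let $\hat\mu_n$ and $\hat\nu_m$ be the two empirical measures. This paper concerns the expected plug-in error
\[
\Err_{n,m}(\mu,\nu):=\E\bigl|D_{p,q}^p(\hat\mu_n,\hat\nu_m)-D_{p,q}^p(\mu,\nu)\bigr|.
\]

For Euclidean spaces, Zhang et al.~\cite{ZGMS} showed that when $(p,q)=(2,2)$ this error is governed by the smaller of the two dimensions, as it is in optimal transport~\cite{HSM}. Kato and Wang~\cite{KW} added unbounded supports and minimax lower bounds. Paliy~\cite{Pal} extended the upper bound to even integers $p$ and $q$, and Leung, Okada and Wong~\cite{LOWa} treated $(p,q)=(2,1)$. Each of these works starts from a variational formula that is tied to its exponents.

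In~\cite{LOW}, Leung, Okada and Wong settled the general case $p>0$, $q\ge1$, with a Riemannian extension and a matching lower bound. Theirs is the only proof we know. We give a simpler proof of the same theorems. It keeps their strategy for the upper bound, which is to linearize the objective and then cover the Kantorovich potentials, but it dispenses with most of the machinery. No result of~\cite{LOW} is used.

\subsection{Setting and main results}\label{sec:setting}

We use $\wedge$ and $\vee$ for minimum and maximum, $\PP(S)$ for the Borel probability measures on $S$, and $\B^d$ for the closed unit ball of $\R^d$. Throughout,
\[
s:=p\wedge2,\qquad
\psi_{d,s}(n):=\begin{cases}n^{-1/2},&d<2s,\\ n^{-1/2}\log n,&d=2s,\\ n^{-s/d},&d>2s.\end{cases}
\]

\medskip\noindent\emph{Euclidean setting.}
The first result is \cite[Theorem~1.1]{LOW}.

\begin{theorem}[Euclidean bounds]\label{thm:euclid}
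Fix dimensions $d_x,d_y\ge1$ and put $d:=d_x\wedge d_y$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $p>0$, $q\ge1$, and $\X\subset\R^{d_x}$, $\Y\subset\R^{d_y}$ are compact, there is $C=C(p,q,d_x,d_y,\X,\Y)$ such that
\[
\Err_{n,m}(\mu,\nu)\le C\bigl[\psi_{d,s}(n)+\psi_{d,s}(m)\bigr]
\]
whenever $\mu\in\PP(\X)$, $\nu\in\PP(\Y)$ and $n,m\ge2$.
\item If $p,q>0$, there are $c=c(p,q,d)>0$ and $n_0=n_0(p,q,d)$ such that
\[
\sup_{\mu\in\PP(\B^{d_x}),\ \nu\in\PP(\B^{d_y})}\Err_{n,m}(\mu,\nu)\ge c\bigl(n^{-s/(d\vee2s)}+m^{-s/(d\vee2s)}\bigr)
\]
whenever $n,m\ge n_0$.
\end{enumerate}
\end{theorem}

\noindent\emph{Riemannian setting.}
The second result is \cite[Theorem~1.2]{LOW}.

\begin{theorem}[Riemannian upper bound]\label{thm:riem}
Fix $p>0$ and $q\ge1$. Let $\X$ be a compact subset of a complete, connected, boundaryless Riemannian manifold $M$ of dimension $d\ge1$, metrized by the geodesic distance $d_M$. Let $\Y$ be a compact metric space that can be covered by at most $A\eps^{-d'}$ balls of radius $\eps$ for each $\eps\in(0,1]$, where $A,d'>0$. There is $C=C(p,q,A,d',M,\X,\Y)$ such that
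\[
\Err_{n,m}(\mu,\nu)\le C\bigl[\psi_{d,s}(n)+\psi_{d,s}(m)\bigr]
\]
whenever $\mu\in\PP(\X)$, $\nu\in\PP(\Y)$ and $n,m\ge2$.
\end{theorem}

Theorem~\ref{thm:euclid}(a) is the case $M=\R^{d_x\wedge d_y}$, after exchanging the two spaces if necessary.

\subsection{Proof overview}\label{sec:overview}

The proof has four steps, which correspond to those of~\cite{LOW}. For each we say what is inherited and what is changed.

\subsubsection*{Step 1: reduction to empirical processes}
We use the local duality of~\cite{LOW}, that is, Kantorovich duality for the linearized objective along the segment between two pairs of marginals. In~\cite{LOW}, the resulting bounds are summed over a subdivision of the segment, and two limits are taken. We instead minimize once over the whole segment with a linear penalty, and check that the minimum lies at the endpoint.

\subsubsection*{Step 2: potentials on $\X$}
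The idea of restoring semiconcavity by a correction that does not involve $\Y$ comes from~\cite{LOWa,LOW}. In~\cite{LOW}, the correction is built from a cutoff function and Hessian comparison, and is carried through smoothed costs and smoothed potentials. The ranges $p\le1$, $1<p<2$ and $p\ge2$ are handled in different ways.

We add a fixed linear combination of $\dX^2$ and $\dX^q$ to the kernel at the outset. This changes~\eqref{eq:GW} by a double integral against $\mu$, which is harmless. For every $p$, the new kernel satisfies the one-sided Taylor inequality~\eqref{eq:touch} with exponent $s$. The potentials inherit this inequality, and it gives their entropy directly. The entropy estimate trades an approximation error against a semiconcavity constant, as in~\cite{MNW,HSM,LOW}, but nothing has to be smoothed or extended beforehand.

\subsubsection*{Step 3: potentials on $\Y$}
A $c$-transform is $1$-Lipschitz in the sup norm, so covers of the costs and of the potentials on $\X$ give a cover of the potentials on $\Y$~\cite{HSM}. In~\cite{LOW}, the costs are covered only in $L^r$, by the convex-hull theorem of Carl, Kyrezi and Pajor~\cite{CKP}. This requires a discretized $c$-transform and uniform $L^2$ entropy. We cover the costs in the sup norm itself, using one application of Hoeffding's inequality. The device is Maurey's sampling argument~\cite{Pis} in the stratified form due to Makovoz~\cite{Mak}; see also~\cite{KB,SX}.

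\subsubsection*{Step 4: lower bound}
From~\cite{LOW} we take the two-point example and the use of atoms as reference points. From~\cite{ZGMS,LOW} we take the dilation of one marginal. The proof in~\cite{LOW} goes on to show that a good coupling sends each atom to its own copy, bounds the mass that leaks elsewhere, and repairs the coupling in order to compare with a Wasserstein distance. We avoid all of this by never identifying the partners of the atoms. There are at most $n^d$ possibilities, so the classical volume argument~\cite{Dud69} can be applied to all of them at once by a union bound.

\subsection{Organization}
Section~\ref{sec:reduction} contains Step~1, Section~\ref{sec:upper} contains Steps~2 and~3, and Section~\ref{sec:lower} contains Step~4. Appendix~\ref{app:tools} states the three classical estimates that we quote, due to Bronshtein, Hoeffding and Dudley.

\section{Reduction to empirical processes}\label{sec:reduction}

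Let $\X$ and $\Y$ be compact metric spaces and $Z:=\X\times\Y$. By a \emph{kernel} we mean a continuous symmetric function $K:Z\times Z\to\R$. For $\gamma\in\PP(Z)$, put
\[
c_\gamma(z):=\int K(z,z')\,d\gamma(z'),\qquad J_K(\gamma):=\int c_\gamma\,d\gamma,\qquad V_K(\mu,\nu):=\min_{\gamma\in\Pi(\mu,\nu)}J_K(\gamma).
\]
The minimum exists because $J_K$ is weakly continuous. If $K_{p,q}$ denotes the integrand in~\eqref{eq:GW}, then $D_{p,q}^p=V_{K_{p,q}}$.

Continuous functions $f$ on $\X$ and $g$ on $\Y$ are \emph{conjugate} for a cost $c\in C(Z)$ if
\begin{equation}\label{eq:conj}
f(x)=\min_{y\in\Y}\{c(x,y)-g(y)\},\qquad g(y)=\min_{x\in\X}\{c(x,y)-f(x)\}.
\end{equation}
Kantorovich duality \cite[Proposition~1.11 and Theorem~1.39]{San} provides, for any $c\in C(Z)$ and any $\mu,\nu$, a coupling $\pi\in\Pi(\mu,\nu)$ and a conjugate pair with $\int c\,d\pi=\int f\,d\mu+\int g\,d\nu$. By shifting a constant from $f$ to $g$, we may require $\min f=0$.

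Consider all pairs $(f,g)$ with $\min f=0$ that are conjugate for some $c_\gamma$, $\gamma\in\PP(Z)$. Let $\F_\X$ consist of their first components and $\F_\Y$ of their second components. By~\eqref{eq:conj},
\begin{equation}\label{eq:bounded}
0\le f\le2\|K\|_\infty,\qquad |g|\le3\|K\|_\infty .
\end{equation}

\begin{proposition}[{cf.\ \cite[Proposition~2.1]{LOW}}]\label{prop:stab}
For every kernel $K$, all $\mu_0,\mu_1\in\PP(\X)$ and all $\nu_0,\nu_1\in\PP(\Y)$, we have $|V_K(\mu_1,\nu_1)-V_K(\mu_0,\nu_0)|\le2\Delta$, where
\[
\Delta:=\sup_{f\in\F_\X}\Bigl|\int f\,d(\mu_1-\mu_0)\Bigr|+\sup_{g\in\F_\Y}\Bigl|\int g\,d(\nu_1-\nu_0)\Bigr|.
\]
\end{proposition}

\begin{proof}
Put $\mu_t:=(1-t)\mu_0+t\mu_1$ and $\nu_t:=(1-t)\nu_0+t\nu_1$, and fix $\Delta'>\Delta$. Let $(t,\gamma)$ minimize $J_K(\gamma)-2\Delta't$ over the compact convex set of pairs with $t\in[0,1]$ and $\gamma\in\Pi(\mu_t,\nu_t)$.

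Suppose that $t<1$. Take $\pi\in\Pi(\mu_1,\nu_1)$ and $(f,g)$ from Kantorovich duality for the cost $c_\gamma$. Since $f(x)+g(y)\le c_\gamma(x,y)$,
\[
\int c_\gamma\,d(\pi-\gamma)\le\int f\,d(\mu_1-\mu_t)+\int g\,d(\nu_1-\nu_t)\le(1-t)\Delta .
\]
Along the segment from $(t,\gamma)$ to $(1,\pi)$, the objective therefore has initial derivative
\[
2\int c_\gamma\,d(\pi-\gamma)-2(1-t)\Delta'<0,
\]
which contradicts minimality. Hence $t=1$, and so $V_K(\mu_1,\nu_1)-2\Delta'\le V_K(\mu_0,\nu_0)$. Let $\Delta'\downarrow\Delta$ and exchange the indices $0$ and $1$.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

We work under the hypotheses of Theorem~\ref{thm:riem}, and constants may depend on the data listed there. For a class $\mathcal G$ of bounded functions, $N(\eps,\mathcal G)$ is the least number of closed sup-norm balls of radius $\eps$, with arbitrary centers, that cover $\mathcal G$. The theorem will follow from Proposition~\ref{prop:stab} and the next statement.

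\begin{proposition}[Entropy bounds]\label{prop:entropy}
There are $\kappa<2$ and a continuous symmetric function $\omega$ on $\X\times\X$ such that the potentials of the kernel
\[
K\bigl((x,y),(x',y')\bigr):=K_{p,q}\bigl((x,y),(x',y')\bigr)+\omega(x,x')
\]
satisfy, for $\eps\in(0,1]$,
\[
\textup{(i)}\ \ \log N(\eps,\F_\X)\le C\eps^{-d/s},\qquad\quad
\textup{(ii)}\ \ \log N(\eps,\F_\Y)\le C\bigl(\eps^{-d/s}+\eps^{-\kappa}\bigr).
\]
\end{proposition}

\subsection{Notation}\label{sec:notation}

For nonempty $E\subseteq\B^d$ and $L>0$, let $\SC_s(E,L)$ be the class of functions $f:E\to[-L,L]$ with the following property: for each $x_0\in E$ there is $\xi\in\R^d$ with $\|\xi\|\le L$ such that
\begin{equation}\label{eq:touch}
f(x)\le f(x_0)+\langle\xi,x-x_0\rangle+L\|x-x_0\|^s\qquad\text{for all }x\in E.
\end{equation}
We write $\SC_2(E,L)$ for the class with exponent $2$ in place of $s$. These classes are convex. They are also closed under pointwise limits, since $\xi$ ranges over a compact set.

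A \emph{coordinate ball} is the image of $\B^d$ under a smooth parametrization of $M$ defined on a neighborhood of $\B^d$. We identify it with $\B^d$, so that $d_M(x,x_0)\le C\|x-x_0\|$ on it.

It is enough to prove an entropy bound as in Proposition~\ref{prop:entropy} for small $\eps$ and at radius $C\eps$, because rescaling $\eps$ only changes the constant. We do so without further comment.

\subsection{Charts and distance functions}\label{sec:charts}

The following lemma contains all the geometry we need. Near $a$, the distance $d_M(\cdot,a)$ is the norm of a smooth map. Away from $a$, it has a smooth upper barrier, by Calabi's trick~\cite{Cal}. The same two regimes appear in \cite[Appendix~B]{LOW}.

\begin{lemma}\label{lem:charts}
There are coordinate balls $U_1,\dots,U_{j_0}$ covering $\X$ and constants $\Lambda,L_0>0$ such that, with $\Phi_\theta(r):=\Lambda r^2-\theta r^q$,
\[
\Phi_\theta\bigl(d_M(\cdot,a)\bigr)\in\SC_2(U_j,L_0)\qquad\text{for all }a\in\X,\ \theta\in[0,1]\text{ and }j\le j_0.
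\]
\end{lemma}

\begin{proof}
Fix $o\in\X$. On a small neighborhood $W$ of $o$, the vector $\exp_a^{-1}x$ depends smoothly on $(x,a)\in W\times W$ and has length $d_M(x,a)$ \cite[Chapter~3, Theorem~3.7 and Remark~3.8]{dC}. Writing it in a smooth orthonormal frame, we get a smooth map $v:W\times W\to\R^d$ with $d_M(x,a)=\|v(x,a)\|$. Choose a chart centered at $o$ whose closed balls $U$ and $U'$, of radii $1$ and $2$, lie in $W$. The interiors of finitely many such balls $U$ cover $\X$. It therefore suffices to prove the claim on $U$ for every sufficiently large $\Lambda$, with $L_0$ depending on $\Lambda$.

Given $a$, $\theta$ and $x_0\in U$, we find a function $u\ge\Phi_\theta(d_M(\cdot,a))$ on $U$, with equality at $x_0$, whose $C^2$ norm is bounded independently of $a$, $\theta$ and $x_0$. Taylor's formula for $u$ then gives~\eqref{eq:touch} with exponent $2$.

\medskip\noindent\emph{The case $a\in U'$.}
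The function $\|\cdot\|^q$ is convex because $q\ge1$. Let $\zeta$ be a subgradient at $v(x_0,a)$. Then $\zeta$ is uniformly bounded, and we can take
\[
u(x):=\Lambda\|v(x,a)\|^2-\theta\bigl[\|v(x_0,a)\|^q+\langle\zeta,v(x,a)-v(x_0,a)\rangle\bigr].
\]

\noindent\emph{The case $a\notin U'$.}
By the Hopf--Rinow theorem there is a minimizing geodesic from $x_0$ to $a$. It meets $\partial U'$ at some point $b$. Thus
\[
d_M(x,a)\le r(x):=\|v(x,b)\|+d_M(b,a)\qquad(x\in U),
\]
with equality at $x_0$. The $C^2$ norm of $r$ is uniformly bounded, since $v$ does not vanish on the compact set $U\times\partial U'$. Both $d_M(x,a)$ and $r(x)$ lie in a compact interval $I\subset(0,\infty)$ that depends only on $U$, $U'$ and $\X$. If $2\Lambda\ge q\max_{\rho\in I}\rho^{q-2}$, then every $\Phi_\theta$ is nondecreasing on $I$, and we can take $u:=\Phi_\theta\circ r$.
\end{proof}

\subsection{The corrected kernel}\label{sec:kernel}

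Put $\X_j:=\X\cap U_j$ and $T:=(\diam\X\vee\diam\Y)^q$. There is $H>0$ such that, for any $\ell,t_0\in[0,T]$, some $\sigma\in[-H,H]$ satisfies
\begin{equation}\label{eq:scalar}
|t-\ell|^p\le|t_0-\ell|^p+\sigma(t-t_0)+H|t-t_0|^s\qquad\text{for all }t\in[0,T].
\end{equation}
For $p\le1$, this is subadditivity with $\sigma=0$. For $p>1$, it is Taylor's formula, because the derivative of $|\cdot|^p$ is bounded and $(s-1)$-H\"older on $[-T,T]$. We define
\[
\omega(x,x'):=H\bigl[2\Lambda\,\dX(x,x')^2-\dX(x,x')^q\bigr],\qquad K:=K_{p,q}+\omega,
\]
and use this kernel for the rest of the section.

\begin{lemma}\label{lem:kernel}
There is $L\ge\|K\|_\infty$ such that $x\mapsto K((x,y),z')$ belongs to $\SC_s(\X_j,L)$ for all $y\in\Y$, $z'\in Z$ and $j\le j_0$.
\end{lemma}

\begin{proof}
Write $z'=(a,b)$ and fix $x_0\in\X_j$. For $x\in\X_j$, put $r:=d_M(x,a)$ and $r_0:=d_M(x_0,a)$. Apply~\eqref{eq:scalar} with $t=r^q$, $t_0=r_0^q$ and $\ell=\dY(y,b)^q$, and set $\theta:=(H-\sigma)/(2H)\in[0,1]$. This gives
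\[
K((x,y),z')-K((x_0,y),z')\le2H\bigl[\Phi_\theta(r)-\Phi_\theta(r_0)\bigr]+H|r^q-r_0^q|^s .
\]
By Lemma~\ref{lem:charts}, the bracket is at most $\langle\xi,x-x_0\rangle+L_0\|x-x_0\|^2$ for some $\xi$ that does not depend on $x$ and has $\|\xi\|\le L_0$. Finally, $\|x-x_0\|^2\le4\|x-x_0\|^s$ on $\B^d$, and $|r^q-r_0^q|\le C\|x-x_0\|$ because $q\ge1$.
\end{proof}

\subsection{\texorpdfstring{Potentials on $\X$}{Potentials on X}}\label{sec:X}

\begin{lemma}\label{lem:class}
For $E\subseteq\B^d$, $L>0$ and $\eps\in(0,1]$, we have $\log N(\eps,\SC_s(E,L))\le C_{d,s,L}\,\eps^{-d/s}$.
\end{lemma}

\begin{proof}
Put $\tau:=\eps^{1-2/s}\ge1$. Then $r^s\le\eps+\tau r^2$ for all $r\ge0$, as one sees by treating $r^s\le\eps$ and $r^s>\eps$ separately. Given $f\in\SC_s(E,L)$, choose a vector $\xi_{x_0}$ as in~\eqref{eq:touch} for each $x_0$, and define
\[
\tilde f(x):=\inf_{x_0\in E}\bigl\{f(x_0)+\langle\xi_{x_0},x-x_0\rangle+L\tau\|x-x_0\|^2\bigr\},\qquad x\in\B^d.
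\]
On $E$ we have $f-L\eps\le\tilde f\le f$, by~\eqref{eq:touch} and by the choice $x_0=x$. The function $\|x\|^2-\tilde f(x)/(L\tau)$ is a supremum of affine functions that are $3$-Lipschitz and bounded by $6$ on $\B^d$. By Bronshtein's bound (Theorem~\ref{thm:bron}), all such suprema have a cover of radius $\eps/\tau$ and log-size at most $C(\tau/\eps)^{d/2}=C\eps^{-d/s}$. This yields a cover of $\SC_s(E,L)$ of radius $2L\eps$ and the same size.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}\textup{(i)}]
Every $\gamma\in\PP(Z)$ is a weak limit of finitely supported measures. Hence $c_\gamma(\cdot,y)$ is a pointwise limit of convex combinations of the functions in Lemma~\ref{lem:kernel}, and it belongs to $\SC_s(\X_j,L)$.

Let $f\in\F_\X$ and $x_0\in\X_j$, and let $y_0$ attain the minimum that defines $f(x_0)$ in~\eqref{eq:conj}. Then
\[
f(x)-f(x_0)\le c_\gamma(x,y_0)-c_\gamma(x_0,y_0)\qquad(x\in\X_j).
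\]
Together with~\eqref{eq:bounded}, this shows that $f|_{\X_j}\in\SC_s(\X_j,2L)$. Apply Lemma~\ref{lem:class} on each $\X_j$ and take the product of the $j_0$ covers.
\end{proof}

\subsection{\texorpdfstring{Potentials on $\Y$}{Potentials on Y}}\label{sec:Y}

\begin{lemma}\label{lem:costs}
Let $\mathcal C:=\{c_\gamma:\gamma\in\PP(Z)\}$. There is $\kappa<2$ such that $\log N(\eps,\mathcal C)\le C\eps^{-\kappa}$ for $\eps\in(0,1]$.
\end{lemma}

\begin{proof}
Give $Z$ the pseudometric $\varrho(z,z'):=\|K(z,\cdot)-K(z',\cdot)\|_\infty$. The kernel $K$ is $(p\wedge1)$-H\"older, and $\X$ lies in finitely many coordinate balls. So for each $\delta\in(0,1]$ we can partition $Z$ into at most $C\delta^{-\beta}$ Borel cells of $\varrho$-diameter at most $\delta$, where $\beta:=(d+d')/(p\wedge1)\ge1$. Choose
\[
\delta:=\eps^{1/(2\beta)},\qquad k:=\lceil\delta\eps^{-2}\rceil\ge\eps^{-3/2},
\]
so that there are at most $C\eps^{-1/2}$ cells. Also fix an $\eps$-net $S$ of $(Z,\varrho)$ with $|S|\le C\eps^{-\beta}$.

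Let $\gamma\in\PP(Z)$. From each cell $P$ with $\gamma(P)>0$, draw $\lfloor k\gamma(P)\rfloor$ points with law $\gamma(\cdot\mid P)$, all independently. Call these points $w_1,\dots,w_l$, where $l\le k$, and set
\[
F:=\frac1k\sum_{i=1}^lK(\cdot,w_i).
\]
Rounding loses mass at most $1/k$ in each cell, so $\|\E F-c_\gamma\|_\infty\le C\eps^{-1/2}/k\le C\eps$. For fixed $z$, each $K(z,w_i)$ ranges over an interval of length at most $\delta$. Hoeffding's inequality (Theorem~\ref{thm:hoeff}) gives
\[
\mathbb P\Bigl(\max_{z\in S}|F(z)-\E F(z)|>\eps\Bigr)\le2|S|e^{-2k\eps^2/\delta^2}\le C\eps^{-\beta}e^{-2/\delta},
\]
which is less than $1$ when $\eps$ is small. Fix an outcome for which the maximum is at most $\eps$. Since $F$ and $\E F$ are $1$-Lipschitz for $\varrho$, we get $\|F-\E F\|_\infty\le3\eps$. Moving each $w_i$ to a nearest point of $S$ changes $F$ by at most $\eps$.

Thus $c_\gamma$ is within $C\eps$ of a function $\frac1k\sum_{i\le l}K(\cdot,w_i')$ with $l\le k$ and $w_i'\in S$. There are at most $(|S|+1)^k$ such functions, and $k\log(|S|+1)\le C\eps^{-\kappa}$ for $\kappa:=2-1/(4\beta)$.
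\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}\textup{(ii)}]
Each $g\in\F_\Y$ has the form $\inf_x\{c(x,\cdot)-f(x)\}$ with $c\in\mathcal C$ and $f\in\F_\X$. Changing each of $c$ and $f$ by at most $\eps$ in the sup norm changes this infimum by at most $2\eps$. Hence $N(2\eps,\F_\Y)\le N(\eps,\F_\X)\,N(\eps,\mathcal C)$, and we conclude by part~(i) and Lemma~\ref{lem:costs}.
\end{proof}

\subsection{Completion of the upper bound}\label{sec:completion}

Both potential classes are bounded by~\eqref{eq:bounded} and have entropy at most $C(\eps^{-d/s}+\eps^{-\kappa})$. For a sample of size $n$, Dudley's bound (Theorem~\ref{thm:dudley}) with $\delta=n^{-s/(d\vee2s)}$ shows that the expected supremum of the empirical process over either class is at most
\[
C\delta+\frac C{\sqrt n}\Bigl(1+\int_\delta^1\bigl(\eps^{-d/(2s)}+\eps^{-\kappa/2}\bigr)\,d\eps\Bigr)\le C\psi_{d,s}(n),
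\]
where we used $\kappa<2$. Proposition~\ref{prop:stab} now gives
\[
\E\bigl|V_K(\hat\mu_n,\hat\nu_m)-V_K(\mu,\nu)\bigr|\le C\bigl[\psi_{d,s}(n)+\psi_{d,s}(m)\bigr].
\]

It remains to remove the correction. For all marginals, $V_K(\mu,\nu)=D_{p,q}^p(\mu,\nu)+\Omega(\mu)$, where $\Omega(\mu):=\iint\omega\,d\mu\,d\mu$. Square the identity
\[
\Omega(\hat\mu_n)-\Omega(\mu)=\frac1{n^2}\sum_{i,j}\bigl[\omega(X_i,X_j)-\Omega(\mu)\bigr]
\]
and take expectations. The terms with four distinct indices vanish, and there are at most $6n^3$ others. So $\E|\Omega(\hat\mu_n)-\Omega(\mu)|\le Cn^{-1/2}\le C\psi_{d,s}(n)$, and Theorem~\ref{thm:riem} follows.\qed

\section{Proof of the lower bound}\label{sec:lower}

We turn to Theorem~\ref{thm:euclid}(b). Now $p,q>0$ are arbitrary, and constants depend only on $p$, $q$ and $d=d_x\wedge d_y$. Both balls contain an isometric copy of $\B^d$, so we may restrict the supremum to measures on $\B^d$. It is then symmetric in $n$ and $m$, and we may assume $n\le m$. It suffices to prove the lower bound $cn^{-s/(d\vee2s)}$, which is given by the next two propositions. We write $e_1,\dots,e_d$ for the standard basis of $\R^d$.

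\begin{proposition}[Case $d\le2s$]\label{prop:small}
There are $\mu,\nu\in\PP(\B^d)$ with $\Err_{n,m}(\mu,\nu)\ge cn^{-1/2}$ for all $m\ge n\ge n_0$.
\end{proposition}

\begin{proof}
As in~\cite{LOW}, take $\mu=\frac34\delta_0+\frac14\delta_{e_1}$ and $\nu=\delta_0$. With $h(t):=2t(1-t)$, the plug-in error equals $h(\hat\mu_n(\{e_1\}))-h(1/4)$. Since $h'(1/4)\ne0$, the central limit theorem shows that $\sqrt n$ times this error converges in law to a nondegenerate Gaussian. The claim follows from Fatou's lemma.
\end{proof}

\begin{proposition}[Case $d>2s$]\label{prop:large}
There are $\mu,\nu\in\PP(\B^d)$ with $\Err_{n,m}(\mu,\nu)\ge cn^{-s/d}$ for all $m\ge n\ge n_0$.
\end{proposition}

\paragraph{Step 1: constructing the measure $\nu$.}
For a tuple $a=(a_1,\dots,a_d)$ of points of $\R^d$, let
\[
\Psi_a(x):=\bigl(\|x-a_1\|^q,\dots,\|x-a_d\|^q\bigr),
\]
and write $\Psi$ for the map with $a=(e_1,\dots,e_d)$. Then $\Psi(0)=(1,\dots,1)$, and the Jacobian matrix of $\Psi$ at $0$ is $-q$ times the identity. By the inverse function theorem, there is $\lambda\in\PP(\B^d)$ whose image under $\Psi$ is the uniform distribution on a small cube $Q\subset[1/2,2]^d$. Set
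\[
\nu:=\frac12\lambda+\frac1{2d}\sum_{k=1}^d\delta_{e_k}.
\]

\paragraph{Step 2: comparison with measures on $n$ points.}
For $z=(x,y)$ and $z'=(x',y')$ in $\B^d\times\B^d$, write $u:=\|x-x'\|^q$ and $v:=\|y-y'\|^q$. Define the kernel
\[
R(z,z'):=v^{p-s}|u-v|^s,
\]
with $v^0:=1$, so that $R=K_{p,q}$ when $p\le2$. The following lemma is proved in Section~\ref{sec:prooflemma}.

\begin{lemma}\label{lem:atoms}
If $m\ge n\ge n_0$ and $\alpha\in\PP(\B^d)$ is a nonrandom measure supported on at most $n$ points, then $\E\,V_R(\alpha,\hat\nu_m)\ge cn^{-s/d}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
If $p\le2$, take $\mu=\nu$. Then $D_{p,q}(\mu,\nu)=0$, so $\Err_{n,m}(\mu,\nu)=\E\,V_R(\hat\mu_n,\hat\nu_m)$. Apply Lemma~\ref{lem:atoms} conditionally on $\hat\mu_n$.

If $p>2$, let $\mu$ be the image of $\nu$ under $x\mapsto2^{-1/q}x$. Let $\hat\nu_n'$ be the empirical measure of the points $2^{1/q}X_i$, which have law $\nu$. Then
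\[
2^pD_{p,q}^p(\hat\mu_n,\hat\nu_m)=\min_{\gamma\in\Pi(\hat\nu_n',\hat\nu_m)}\iint|2v-u|^p\,d\gamma\,d\gamma .
\]
With $w:=v-u$, two applications of the convexity of $t\mapsto t^{p/2}$ give
\[
|2v-u|^p+u^p=|v+w|^p+|v-w|^p\ge2(v^2+w^2)^{p/2}\ge2v^p+pv^{p-2}w^2 .
\]
Writing $I(\alpha):=\iint\|x-x'\|^{pq}\,d\alpha(x)\,d\alpha(x')$, we deduce that
\[
2^pD_{p,q}^p(\hat\mu_n,\hat\nu_m)\ge2I(\hat\nu_m)-I(\hat\nu_n')+p\,V_R(\hat\nu_n',\hat\nu_m).
\]
We have $\E I(\hat\nu_m)=(1-1/m)I(\nu)$ and $\E I(\hat\nu_n')=(1-1/n)I(\nu)$. The coupling given by the dilation shows that $2^pD_{p,q}^p(\mu,\nu)\le I(\nu)$. Using $m\ge n$, and Lemma~\ref{lem:atoms} conditionally on $\hat\nu_n'$, we obtain
\[
2^p\Err_{n,m}(\mu,\nu)\ge pc\,n^{-2/d}-I(\nu)/n .
\]
Since $d>4$, the last term is negligible for large $n$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:atoms}}\label{sec:prooflemma}

Let $F$ be the support of $\alpha$, and define $r>0$ by $n(2r)^d=\vol(Q)/2$. For $a\in F^d$, put
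\[
G_a:=\bigl\{y\in\B^d:\ \Psi(y)\in Q\ \text{ and }\ \|\Psi(y)-\Psi_a(x)\|_\infty>r\text{ for all }x\in F\bigr\}.
\]
The second condition removes at most $n$ cubes of side $2r$ from $Q$, so $\lambda(G_a)\ge1/2$. Thus the sets $G_a$ and $\{e_k\}$, of which there are at most $n^d+d$, all have $\nu$-measure at least $1/(4d)$. By Hoeffding's inequality and a union bound, they all have $\hat\nu_m$-measure at least $1/(8d)$, except with probability
\[
(n^d+d)\,e^{-m/(32d^2)}\le1/2\qquad(m\ge n\ge n_0).
\]

Work on this event, and let $\gamma\in\Pi(\alpha,\hat\nu_m)$. Put $h(z'):=\int R(z,z')\,d\gamma(z)\ge0$. For each $k$, let $a_k$ minimize $h(\cdot,e_k)$ over $F$, and set $a:=(a_1,\dots,a_d)$. Since $\gamma(F\times\{e_k\})\ge1/(8d)$,
\[
J_R(\gamma)=\int h\,d\gamma\ge\frac1{8d}\sum_{k=1}^dh(a_k,e_k)\ge\frac1{8d}\int_{F\times G_a}\sum_{k=1}^dR\bigl((x,y),(a_k,e_k)\bigr)\,d\gamma(x,y).
\]
If $x\in F$ and $y\in G_a$, then some $k$ satisfies $\bigl|\|x-a_k\|^q-\|y-e_k\|^q\bigr|>r$, and every $k$ satisfies $\|y-e_k\|^q\ge1/2$. So the last integrand is at least $2^{s-p}r^s$. As $\gamma(F\times G_a)\ge1/(8d)$, we conclude that
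\[
V_R(\alpha,\hat\nu_m)\ge2^{s-p}(8d)^{-2}r^s
\]
with probability at least $1/2$. Since $V_R\ge0$ and $r$ is a constant multiple of $n^{-1/d}$, the lemma follows.\qed

\begin{thebibliography}{99}

\bibitem{Bro} E.~M. Bronshtein. $\eps$-entropy of convex sets and functions. \emph{Siberian Math. J.} 17 (1976), 393--398.

\bibitem{Cal} E.~Calabi. An extension of E.~Hopf's maximum principle with an application to Riemannian geometry. \emph{Duke Math. J.} 25 (1958), 45--56.

\bibitem{CKP} B.~Carl, I.~Kyrezi and A.~Pajor. Metric entropy of convex hulls in Banach spaces. \emph{J. London Math. Soc.} 60 (1999), 871--896.

\bibitem{dC} M.~P. do Carmo. \emph{Riemannian Geometry}. Birkh\"auser, 1992.

\bibitem{Dud67} R.~M. Dudley. The sizes of compact subsets of Hilbert space and continuity of Gaussian processes. \emph{J. Funct. Anal.} 1 (1967), 290--330.

\bibitem{Dud69} R.~M. Dudley. The speed of mean Glivenko--Cantelli convergence. \emph{Ann. Math. Statist.} 40 (1969), 40--50.

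\bibitem{Hoe} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{HSM} S.~Hundrieser, T.~Staudt and A.~Munk. Empirical optimal transport between different measures adapts to lower complexity. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60 (2024), 824--846.

\bibitem{KW} K.~Kato and B.~Wang. Convergence of empirical Gromov--Wasserstein distance. arXiv:2508.03985, 2025.

\bibitem{KB} J.~M. Klusowski and A.~R. Barron. Approximation by combinations of ReLU and squared ReLU ridge functions with $\ell^1$ and $\ell^0$ controls. \emph{IEEE Trans. Inform. Theory} 64 (2018), 7649--7656.

\bibitem{LOWa} P.~K. Leung, R.~Okada and S.~L.-H. Wong. Sample complexity for the 2-Gromov--Wasserstein distance. arXiv:2607.27514, 2026.

\bibitem{LOW} P.~K. Leung, R.~Okada and S.~L.-H. Wong. The rate of convergence of empirical $(p,q)$-Gromov--Wasserstein distances. arXiv:2611.26499, 2026.

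\bibitem{vLB} U.~von Luxburg and O.~Bousquet. Distance-based classification with Lipschitz functions. \emph{J. Mach. Learn. Res.} 5 (2004), 669--695.

\bibitem{Mak} Y.~Makovoz. Random approximants and neural networks. \emph{J. Approx. Theory} 85 (1996), 98--109.

\bibitem{MNW} T.~Manole and J.~Niles-Weed. Sharp convergence rates for empirical optimal transport with smooth costs. \emph{Ann. Appl. Probab.} 34 (2024), 1108--1135.

\bibitem{Mem} F.~M\'emoli. Gromov--Wasserstein distances and the metric approach to object matching. \emph{Found. Comput. Math.} 11 (2011), 417--487.

\bibitem{Pal} V.~Paliy. Empirical convergence of even-order Gromov--Wasserstein functionals. arXiv:2605.11108, 2026.

\bibitem{Pis} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, Exp.~V, \'Ecole Polytechnique, 1981.

\bibitem{San} F.~Santambrogio. \emph{Optimal Transport for Applied Mathematicians}. Birkh\"auser, 2015.

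\bibitem{SX} J.~W. Siegel and J.~Xu. Sharp bounds on the approximation rates, metric entropy, and $n$-widths of shallow neural networks. arXiv:2101.12365, 2021.

\bibitem{Stu} K.-T. Sturm. The space of spaces: curvature bounds and gradient flows on the space of metric measure spaces. \emph{Mem. Amer. Math. Soc.} 290 (2023), no.~1443.

\bibitem{vdVW} A.~W. van der Vaart and J.~A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\bibitem{ZGMS} Z.~Zhang, Z.~Goldfeld, Y.~Mroueh and B.~K. Sriperumbudur. Gromov--Wasserstein distances: entropic regularization, duality and sample complexity. \emph{Ann. Statist.} 52 (2024), 1616--1645.

\end{thebibliography}

\appendix

\section{Auxiliary results}\label{app:tools}

These are the classical estimates quoted above, in the forms in which we use them.

\begin{theorem}[{Bronshtein \cite{Bro}; \cite[Corollary~2.7.10]{vdVW}}]\label{thm:bron}
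Let $\mathcal G$ be the class of convex $b$-Lipschitz functions from $\B^d$ to $[-b,b]$. Then $\log N(\eps,\mathcal G)\le C_{d,b}\,\eps^{-d/2}$ for $\eps\in(0,1]$.
\end{theorem}

\begin{theorem}[{Hoeffding \cite[Theorem~2]{Hoe}}]\label{thm:hoeff}
Let $W$ be a sum of at most $k$ independent random variables, each taking values in an interval of length $\delta$. For $t>0$, each of the events $W-\E W\ge kt$ and $W-\E W\le-kt$ has probability at most $e^{-2kt^2/\delta^2}$.
\end{theorem}

\begin{theorem}[{Dudley \cite{Dud67}; \cite[Theorem~16]{vLB} with \cite[Lemma~2.3.1]{vdVW}}]\label{thm:dudley}
Let $\mathcal G$ be a class of continuous functions on a compact metric space, all bounded in absolute value by $b$. Let $\hat P_n$ be the empirical measure of $n$ independent points with law $P$. There is a universal constant $C$ such that, for $0<\delta\le b$,
\[
\E\sup_{g\in\mathcal G}\Bigl|\int g\,d(\hat P_n-P)\Bigr|\le C\delta+\frac C{\sqrt n}\int_\delta^{2b}\sqrt{1+\log N(\eps,\mathcal G)}\,d\eps .
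\]
\end{theorem}

\end{document}
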